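\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{placeins}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\HF}{\mathrm{H}\mathbb{F}_2}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\renewcommand{\arraystretch}{1.25}

\title[The $\HF$-synthetic homotopy ring of $\tmf$]{The $\HF$-synthetic homotopy ring of\\ topological modular forms}
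\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bigraded homotopy ring $R$ of the $\HF$-synthetic analogue of $\tmf_2^\wedge$ interpolates between $\pi_*\tmf_2^\wedge$ and the Adams $E_2$-page. Marek computed $R$ as a module over the subring generated by seven of its elements. We determine the whole ring structure. We embed $R$ in the product of $\pi_*\tmf_2^\wedge[\tau^{\pm1}]$ with two explicitly presented $\bF_2$-algebras, and we give the image of every generator. One consequence is that exactly nine products of two generators are non-zero while vanishing both classically and on the $E_2$-page.
\end{abstract}

\maketitle

\section{Introduction}

Pstr\k{a}gowski's synthetic spectra \cite{Pst23} package the Adams spectral sequence of a ring spectrum into a single bigraded ring. Inverting an element $\tau$ recovers classical homotopy, reducing modulo $\tau$ gives the permanent cycles, and the differentials appear as $\tau$-power torsion. Products involving this torsion carry information that classical homotopy groups do not, and they have been used to compute stable stems \cite{BIX24}. For the sphere, the ring was computed through the $19$-stem in \cite[Prop.~A.20]{BHS23}.

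Let $\tmf$ be the $2$-complete connective spectrum of topological modular forms, and put
\[
R_{n,s}=\pi_{n,n+s}\,\nu_{\HF}\tmf,\qquad E=\Ext_{\mathcal A(2)}(\bF_2,\bF_2).
\]
Both are graded by stem $n$ and filtration $s$, and $\tau\in R_{0,-1}$. The ring $E$ was computed by Shimada and Iwai \cite{SI67}. The computation of $\pi_*\tmf$ goes back to Hopkins and Mahowald (see \cite{Bau08}). Bruner and Rognes \cite{BR21} determined its ring structure up to one sign, which was settled in \cite{IKLRZ23}.

Marek \cite{Mar22} showed that $R$ is generated over $\bZ_2[\tau]$ by $45$ elements. He computed the action of $\tau$, $\widetilde2$, $\eta$, $\nu$, $\kb$, $B$ and $M$, and explicitly left the rest of the multiplication aside. We know of no later work on it. For the related motivic spectrum $\mathit{mmf}$, the hidden extensions by $2$, $\eta$, $\nu$ are computed in \cite{IKLRZ23}, and the homotopy ring of $\mathit{mmf}/\tau$ in \cite{Bae24}.

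In this paper we determine all products in $R$. The difficulty is the ideal $K$ of elements that vanish both in $\pi_*\tmf$ and in $E$. It is non-zero in infinitely many degrees, and the two known rings determine a product only modulo $K$. We construct two further rings which together detect $K$.

Section~\ref{sec:input} collects the results that we take from the literature.

In Section~\ref{sec:periodic} we invert $B\in R_{8,4}$ and then $\kb\in R_{20,4}$.

\begin{theorem}[\ref{prop:ideal}, \ref{thm:Q}]
There is an explicit ideal $I\subset R[B^{-1}]$ with no $\tau$-torsion such that $R[B^{-1}]/I$ is the $\bF_2$-algebra $Q$ presented in Definition~\ref{def:Q}. A monomial basis of $Q$ is given in Table~\ref{tab:Qbasis}.
\end{theorem}

\begin{theorem}[\ref{thm:G}]
There is an isomorphism
\[
R[\kb^{-1}]\cong\bF_2[\tau,\omega^{\pm1},v,y,M]/(\tau^2,\ \tau v,\ \tau y,\ y^2+v^2M).
\]
\end{theorem}

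Let $W=\bF_2[\tau,\omega^{\pm1},M]/(\tau^2)$ be the quotient of this ring by $v$ and $y$. Section~\ref{sec:mult} contains our main result.

\begin{theorem}[\ref{thm:main}]
For a suitable choice of the $45$ generators there is an injective homomorphism of $\bZ_2[\tau]$-algebras
\[
R\longrightarrow \pi_*\tmf[\tau^{\pm1}]\times Q\times W .
\]
The first component inverts $\tau$. The second is given on generators by Table~\ref{tab:gens}. The third sends $\kb,\eta_1,M$ to $\omega^4,\omega^5,M$ and all other generators to zero.
\end{theorem}

Thus a polynomial in the generators vanishes in $R$ if and only if it vanishes in each of three known rings. This identifies the ideal of all relations, although we do not extract a minimal generating set for it. As an application we find the products of two generators that neither $\pi_*\tmf$ nor $E$ can see.

\begin{theorem}[\ref{thm:nine}]
Exactly nine products of two generators are non-zero elements of $K$:
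\begin{gather*}
\eps^2=\tau\eps B,\qquad \eps\eps_4=\tau\eps_4B,\qquad \eps_4^2=\tau\eps BM,\\
\eta_1D_1=\tau^2\nu_1\kappa B,\qquad \eta_1D_5=\tau^2\nu_5\kappa B,\\
\eta D_3=\tau\eta_1\kb^2B,\qquad \eta D_7=\eta_4D_3=\tau\eta_1\kb^2B_4,\qquad \eta_4D_7=\tau\eta_1\kb^2BM .
\end{gather*}
\end{theorem}

The first of these comes from the sphere \cite[Prop.~A.20]{BHS23}. Our results also amend two statements of \cite{Mar22}; see Remark~\ref{rem:compare}. Appendix~\ref{app} contains the tables.

\section{Overview of Synthetic and Classical Input}\label{sec:input}

\subsection{\texorpdfstring{$\tau$}{tau}-power torsion}

Let $Z\subset E$ be the ring of permanent cycles in the Adams spectral sequence for $\tmf$. Let $\fb_r\subset Z$ be the ideal of those that become zero on the $E_{r+1}$-page. There are no differentials beyond $d_4$ \cite[Thm.~5.27]{BR21}.

\begin{theorem}[{\cite{Pst23}, \cite[Thm.~9.19, App.~A]{BHS23}}]\label{thm:syn}
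The ring $R$ is commutative up to the Koszul sign of the stems. It satisfies $R[\tau^{-1}]=\pi_*\tmf[\tau^{\pm1}]$ and $\bigcap_k\tau^kR=0$. The cofiber sequence of $\tau$ gives an exact sequence
\[
R_{n,s+1}\xrightarrow{\ \tau\ }R_{n,s}\xrightarrow{\ \rho\ }E_{n,s}\xrightarrow{\ \partial\ }R_{n-1,s+2}\xrightarrow{\ \tau\ }R_{n-1,s+1}.
\]
Here $\rho$ is a ring map with image $Z$, $\rho\partial=d_2$, and $\rho(\ker\tau^{r-1})=\fb_r$. If $z\in Z$ detects $\xi\in\pi_*\tmf$, then some $x\in R$ has $\rho(x)=z$ and classical image $\xi$.
\end{theorem}

Let $T\subset R$ be the ideal of $\tau$-power torsion, and let $K=T\cap\ker\rho$.

\begin{lemma}\label{lem:T}
We have $K=\tau T$ and $\tau^3T=0$. The assignments $\tau^jx\mapsto\rho(x)$, for $x\in T$, define isomorphisms of $R$-modules $\tau T/\tau^2T\cong\fb_4/\fb_2$ and $\tau^2T\cong\fb_4/\fb_3$.
\end{lemma}

\begin{proof}
An element $\tau x$ lies in $T$ exactly when $x$ does, so $K=\tau T$ and $T/\tau T\cong\fb_4$. For $x\in T$ we have $\tau^jx\in\tau^{j+1}T$ exactly when $x\in\ker\tau^j+\tau T$, that is, when $\rho(x)\in\fb_{j+1}$. Hence $\tau^jT/\tau^{j+1}T\cong\fb_4/\fb_{j+1}$. This is zero for $j\geq3$, so $\tau^3T\subset\bigcap_k\tau^kR=0$.
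\end{proof}

Localization is exact, so the lemma remains true after inverting $B$ or $\kb$.

\subsection{The classical spectral sequence}

We use the notation of \cite{BR21}. The three propositions in this subsection restate parts of the tables there.

\begin{proposition}[{\cite{SI67}, \cite[Tables 3.4 and 3.6]{BR21}}]\label{prop:E}
The ring $E$ has the following generators.
\[
\begin{array}{c|ccccccccccccc}
&h_0&h_1&h_2&c_0&w_1&\alpha&d_0&\beta&e_0&g&\gamma&\delta&w_2\\\hline
n&0&1&3&8&8&12&14&15&17&20&25&32&48\\
s&1&1&1&3&4&3&4&3&4&4&5&7&8
\end{array}
\]
It is free over $\bF_2[w_1,w_2]$, and $w_1^{-1}E$ has the basis in Table~\ref{tab:Ebasis}. The following relations hold:
\begin{gather*}
h_1^3=h_0^2h_2,\quad h_2^2w_1=h_0^2d_0,\quad h_0\beta=h_2\alpha,\quad h_1d_0=h_0h_2\alpha,\quad h_2\alpha^2=h_1^2\gamma,\\
d_0^2=gw_1,\quad \alpha e_0=\beta d_0,\quad \beta e_0=\alpha g,\quad \alpha\gamma=e_0g,\quad \beta\gamma=g^2,\quad \alpha^2d_0=\beta^2w_1,\\
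\alpha^2\beta=d_0\gamma,\quad \alpha\beta^2=e_0\gamma,\quad \alpha^4=h_0^4w_2+g^2w_1,\quad \gamma^2=\beta^2g+h_1^2w_2,\\
c_0\gamma=h_1\delta,\quad \gamma\delta=h_1c_0w_2,\quad h_0\delta=h_0\alpha g,\quad h_1^2\delta=h_0d_0g,\\
h_0\cdot(h_1,c_0,\gamma,\beta^2,h_0^2d_0,h_0^2g)=0,\quad h_1\cdot(h_2,\alpha,\beta,h_1c_0)=0,\\
h_2\cdot(h_2^2,c_0,g,\gamma,\delta)=0,\quad c_0\cdot(c_0,d_0,\beta,g,\delta)=0,\quad \delta\cdot(\alpha,d_0,\beta,g,\delta)=0 .
\end{gather*}
\end{proposition}

We write $\delta'=\delta+\alpha g$.

\begin{proposition}[{\cite[Ch.~5]{BR21}}]\label{prop:diff}
The non-zero $d_2$-differentials on generators are $d_2\alpha=h_2w_1$, $d_2\beta=h_0d_0$ and $d_2w_2=\alpha\beta g$. Moreover $d_3(w_2^2)=\beta g^4$, and the following hold.
\begin{enumerate}
\item For $r=3,4$, the module $w_1^{-1}(\fb_r/\fb_{r-1})$ is free over $\bF_2[w_1^{\pm1},w_2^2]$ on the targets of the $d_r$-differentials in Table~\ref{tab:diff}. The image of $\fb_r/\fb_{r-1}$ lies in the $\bF_2[w_1,w_2^2]$-span of these targets.
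\item The module $\fb_4/\fb_3$ has no $w_1$-torsion. Each non-zero homogeneous $w_1$-power torsion class in $\fb_3/\fb_2$ is represented by a monomial $\gamma^ig^jw_2^{4k}$ of stem at least $95$.
\end{enumerate}
\end{proposition}

The generating differentials can also be read from \cite{Isa18}, and part (2) underlies \cite[Thm.~4.9]{Mar22}. For $n<95$, Lemma~\ref{lem:T} shows that $K_{n,s}=0$ unless a $w_1$-power multiple of a target in Table~\ref{tab:diff} lies in stem $n$ and filtration $s+1$ or $s+2$.

\begin{proposition}[{\cite[Ch.~9]{BR21}}]\label{prop:pi}
The $\bZ_2$-algebra $\pi_*\tmf$ has forty generators, named and detected as in Table~\ref{tab:gens} with $h$, $TB_2$, $TB_6$, $x_{62}$, $x_{158}$ omitted. They have the following properties.
\begin{enumerate}
\item We have
\[
\pi_*\tmf[B^{-1}]=\bZ_2[B^{\pm1},\Delta,\eta,C]/(2\eta,\ \eta^3,\ \eta C,\ C^2-4(B^3-1728\Delta)),
\]
and the generators have the images listed in Table~\ref{tab:gens}.
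\item We have $2\eta=2\eta_1=0$, $\kb^6=0$, $\kb\tB_3=0$, and
\begin{gather*}
\nu^3=\eta\eps,\quad \eps\kappa=B\kappa,\quad \eta\nu_1=\nu\eta_1=B\kb,\quad \eta\kappa\kb=\nu\eps_1=B\nu_1,\\
\eta\eta_1\kappa=B\eps_1,\quad \eta\nu_2=\eps_1\kb,\quad 2\nu\nu_2=\kappa\kb^2 .
\end{gather*}
\item The groups in stems $23$ and $71$ vanish. The $B$-power torsion vanishes in stems congruent to $16$, $36$, $49$, $73$ modulo $96$. In stem $100$ it is $\{0,\kb^5\}$, where $\kb^5\neq0$ is detected by $g^5$.
\item A non-zero $B$-power torsion class in a stem $n\not\equiv150\pmod{192}$ has Adams filtration $s$ with $6s-n\leq30$.
\end{enumerate}
\end{proposition}

Here $\tB_k$ is the class $B_k$ of \cite{BR21}, altered if necessary by a $B$-power torsion class. For $k=1,5$ one may add $\eps_k$ to obtain the stated detecting class. For $k=3$ one may add $\kb^4$ to obtain $\kb\tB_3=0$.

\subsection{Synthetic generators}

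Using Theorem~\ref{thm:syn}, we choose the $45$ elements of $R$ in Table~\ref{tab:gens}. Each has the listed image under $\rho$, and its classical image is the generator of the same name. The five additional elements $h$, $TB_2$, $TB_6$, $x_{62}$, $x_{158}$ have classical images $2$, $2\tB_2$, $2\tB_6$, $0$, $0$. We write $h$ for Marek's $\widetilde 2$, so that $\tau h=2$.

\begin{theorem}[{\cite[Prop.~4.3, Cor.~4.5]{Mar22}}]\label{thm:gens}
The $45$ classes $\rho(x)$ generate $Z$. Hence any lifts of them generate $R$ as a $\bZ_2[\tau]$-algebra.
\end{theorem}

We will adjust $C_1,C_2,C_5,C_6$ in Lemma~\ref{lem:partner} and $D_5$ in Lemma~\ref{lem:W}. The remaining generators stay as chosen.

\begin{lemma}\label{lem:lift}
In $R$ we have $h\eta=h\eta_1=0$ and
\begin{align*}
\nu^3&=\tau\eta\eps,&\eps\kappa&=\tau B\kappa,&\eta\nu_1&=\tau B\kb,\\
\nu\eta_1&=\tau^2B\kb,&\eta\kappa\kb&=\tau B\nu_1,&\nu\eps_1&=\tau^2B\nu_1,\\
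\eta\eta_1\kappa&=\tau B\eps_1,&\eta\nu_2&=\tau\eps_1\kb,&h\nu\nu_2&=\tau\kappa\kb^2 .
\end{align*}
\end{lemma}

\begin{proof}
Each equation holds classically, and both of its sides vanish in $E$. The bidegrees are $(1,2)$, $(25,6)$, $(9,3)$, $(22,7)$, $(28,7)$, $(28,6)$, $(35,9)$, $(35,8)$, $(40,10)$, $(52,10)$ and $(54,11)$. By Table~\ref{tab:diff}, $K$ vanishes in all of them.
\end{proof}

\section{Periodic Synthetic Homotopy Rings}\label{sec:periodic}

Put $L=R[B^{-1}]$, and let $J=T[B^{-1}]$ be its $\tau$-power torsion. Then $K[B^{-1}]=\tau J$. Define
\[
N=B_4/B\in L_{96,16},\qquad u=TB_2/B\in L_{48,9},
\]
so that $\rho(N)=w_2^2$ and $\rho(u)=\alpha^3g/w_1+h_0w_2$.

In formulas in $L$ and its quotients \emph{we omit powers of $B$}, and in $w_1^{-1}E$ we omit powers of $w_1$. Homogeneity restores them uniquely. Accordingly, an element of bidegree $(n,s)$ is said to have \emph{degree} $[\,n\bmod 8,\ n-2s\,]$. The elements $\tau$, $B$, $u$, $N$ have degrees $[0,2]$, $[0,0]$, $[0,30]$, $[0,64]$. The other degrees are in Table~\ref{tab:gens}.

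In $L[\tau^{-1}]$, place $\Delta$ in bidegree $(24,4)$ and $C$ in bidegree $(12,6)$. By Proposition~\ref{prop:pi}(1), the elements $\nu,\eps,\kappa,\nu_1,\eps_1,\nu_2$ vanish in this ring, while
\begin{equation}\label{eq:classical}
\begin{gathered}
h=2/\tau,\quad \eta_1=\eta\Delta,\quad u=h\Delta^2,\quad N=\Delta^4,\\
D_1=h^3\Delta,\quad D_3=h^3\Delta^3,\quad \tB_k=\tau\Delta^k,\quad C_k=C\Delta^k .
\end{gathered}
\end{equation}
For $x,x'\in L$ we write $x\sim x'$ if $x-x'\in\tau J$. This means that $x=x'$ holds both in $L[\tau^{-1}]$ and in $w_1^{-1}E$. For polynomials in the generators it is therefore checked by substituting into \eqref{eq:classical} and Proposition~\ref{prop:E}.

\subsection{Critical degrees}

\begin{lemma}\label{lem:K}
The ideal $\tau J$ is a free $\bF_2[B^{\pm1},N]$-module on the $34$ elements of Table~\ref{tab:K}. Multiplication by $\kappa$ takes each of them, except the last in its row, to the next.
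\end{lemma}

\begin{proof}
The ten $d_3$-targets in Table~\ref{tab:diff} lift to the elements
\[
\eps,\quad \eta\eps,\quad \eta\kappa,\quad \eta\kappa^2,\quad \eps\eta_1,\quad \kappa^4,\quad \kappa^5,\quad \eta_1\eps_1,\quad \kappa^6,\quad \eta_1\kappa^4
\]
of $J$. The twelve $d_4$-targets lift to $\kappa^j$ and $\eta_1\kappa^j$ for $1\leq j\leq3$, to $\nu_1$ and $\nu_1\kappa$, and to $\eps_1\kappa^j$ for $0\leq j\leq3$. By Lemma~\ref{lem:T} and Proposition~\ref{prop:diff}(1), the $\tau$-multiples of all $22$ form a basis of $\tau J/\tau^2J$, and the $\tau^2$-multiples of the last twelve form a basis of $\tau^2J$.

These are the $34$ elements of the table. Their degrees are distinct modulo $[0,64]$, so $\tau J$ has order at most two in each bidegree. This proves the first claim. The second follows from $\eps\kappa=\tau\kappa$ and $\eta\kappa\kb=\tau\nu_1$ in Lemma~\ref{lem:lift}. Here $\kb=\kappa^2$, because $\kb\sim\kappa^2$ and the degree $[4,12]$ is not in the table.
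\end{proof}

Call a degree \emph{critical} if it occurs in Table~\ref{tab:K} modulo $[0,64]$. Call it \emph{terminal} if it occurs at the end of a row.

\begin{corollary}\label{cor:rule}
Suppose that $x\sim x'$. Then $x=x'$ in each of the following cases:
\begin{enumerate}
\item[(A)] their degree is not critical;
\item[(B)] their degree is not terminal, and $\kappa x=\kappa x'$.
\end{enumerate}
\end{corollary}

\begin{lemma}\label{lem:partner}
After possibly adding
\[
\tau^2\kb B^2,\qquad \tau\eps_1\kb B,\qquad \tau^2\kb BB_4,\qquad \tau\eps_5\kb B
\]
to $C_1,C_2,C_5,C_6\in R$ respectively, we have $\kappa C_k=0$ in $L$ for $0\leq k\leq7$. With these choices, the partner of each generator $x$ in Table~\ref{tab:gens} equals $Nx$ in $L$. Moreover $\kb=\kappa^2$, $D_2=hu$, $x_{62}=u\kappa$ and $M=N^2$.
\end{lemma}

\begin{proof}
We have $\kappa C_k\sim0$ in degree $[2,6+16k]$. This degree is critical only for $k=1,2,5,6$. In those cases the non-zero element of $\tau J$ is $\kappa$ times the displayed correction, which proves the first claim.

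All the remaining equations hold up to $\sim$. Rule (B) applies to $C_5=NC_1$ and $C_6=NC_2$, and rule (A) applies to the others.
\end{proof}

We fix these choices. By Theorem~\ref{thm:gens}, $L$ is generated over $\bZ_2[B^{\pm1},N]$ by
\begin{equation}\label{eq:Lgens}
\tau,\ h,\ \eta,\ \nu,\ \kappa,\ \eta_1,\ \nu_1,\ \eps_1,\ u,\ \nu_2,\ D_1,\ D_3,
\end{equation}
together with $\eps$, $\tB_1,\tB_2,\tB_3$ and $C_0,\dots,C_3$.

\subsection{Relations in critical degrees}

\begin{lemma}\label{lem:two}
In $L$ we have $\eta^3=h^2\nu$, $\eta^2\kappa=\tau\eps$ and $\tau\nu_2=\tau\eta_1\kappa^3$.
\end{lemma}

\begin{proof}
Rule (A) gives $\eta^3=h^2\nu$ and $h^2\kappa=\nu^2$. As in \cite[Sec.~4.4]{Mar22}, it follows that $\eta^3\kappa=\nu^3=\tau\eta\eps\neq0$. Since $\eta^2\kappa\sim0$, it must be the non-zero element $\tau\eps$ of $\tau J$ in its degree.

Next, $d_2(\alpha w_2)=h_2w_1w_2+d_0\gamma g$. By Theorem~\ref{thm:syn} there is an element $x\sim\nu_2-\eta_1\kappa^3$ with $\tau x=0$. The degree $[3,33]$ is not critical, so $x=\nu_2-\eta_1\kappa^3$.
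\end{proof}

The next proof shuffles a Toda bracket that has $\tau$ as an entry, a device used motivically in \cite{IWX23}. Brackets are formed in $\nu_{\HF}\tmf$-modules. Their signs will not matter.

\begin{lemma}\label{lem:toda}
In $L$ we have $\eta_1D_1=\tau^2\nu_1\kappa$ and $\eta D_3=\tau\eta_1\kappa^4$.
\end{lemma}

\begin{proof}
Let $\theta\in R_{27,6}$ belong to $\langle\eta,h,\eta_1\rangle$ or to $\langle\eta_1,h,\eta\rangle$. We first show that $\theta=\nu_1$ in $L$. The bracket $\langle h,\eta,h\rangle$ lies in $R_{2,2}=\{0,\eta^2\}$, and it equals $\eta^2$ because $\langle2,\eta,2\rangle=\eta^2$ classically. Shuffling gives $h\theta=\eta^2\eta_1$, so $h_0\rho(\theta)=h_1^2\gamma\neq0$. Hence $\rho(\theta)=\alpha\beta$, the only non-zero class in $E_{27,6}$. As $L[\tau^{-1}]$ vanishes in stem $27$, we have $\theta\sim\nu_1$, and rule (A) applies.

Now consider the following two sets of data in $E$ and $R$:
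\[
\begin{array}{ccccc}
x&z&a&b&c\\\hline
\alpha^2&D_1&\eta_1&\eta&\tau\kappa B\\
\alpha^2w_2&D_3&\eta&\eta_1&\eps_1\kappa
\end{array}
\]
In both cases $\rho(z)=h_0x$, and we claim that $\partial x=cb$. The class $\alpha^2$ is a $d_2$-cycle that supports a $d_3$. So $\partial(\alpha^2)$ is a non-zero element of $K_{23,8}=\{0,\tau\eta\kappa B\}$. In the second case $\rho\partial x=\alpha^3\beta g=\gamma\delta'd_0=\rho(cb)$. Since $\pi_{71}\tmf=0$, the difference $\partial x-cb$ lies in $K_{71,16}=0$.

The class $x$ is a lift of $cb$ to the fiber of $\tau$, and $z$ is a lift of $h_0x$ along $\rho$. By the definition of Toda brackets, $\pm z\in\langle\tau,cb,h\rangle$. Shuffling, we get
\[
\pm za\in\tau\langle cb,h,a\rangle .
\]
The right side is a coset of $\tau Ra$, because $\tau cb=0$. It contains $\pm\tau c\theta$ for any $\theta\in\langle b,h,a\rangle$. Thus
\[
za=\pm\tau c\theta+\tau ra
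\]
for some $r$ in $R_{24,8}$ or $R_{72,16}$ respectively.

By Table~\ref{tab:Ebasis}, the groups $E_{24,8}$, $E_{24,9}$, $E_{72,16}$ and $E_{72,17}$ are spanned by the classes $h_0\rho(z)$ and $h_0^2\rho(z)$. So $r\in hR+\tau^2R$. Since $ha=0$, it follows that $\tau ra\in\tau^3R$. On the other hand, $za$ and $\tau c\theta$ map to $J$ by \eqref{eq:classical}. As $J\cap\tau^3L=\tau^3J=0$, the term $\tau ra$ vanishes in $L$.

Therefore $za=\tau c\nu_1$ in $L$; the sign is immaterial because $2\tau J=0$. Finally, $\nu_1\eps_1=\eta_1\kappa^3$ by rule (A).
\end{proof}

\subsection{An ideal without \texorpdfstring{$\tau$}{tau}-torsion}

Bruner and Rognes simplify the classical products by choosing lifts of $c_4\Delta^k$ that annihilate the $B$-power torsion \cite[Ch.~9]{BR21}. We need a synthetic version of this. In $L$ put
\[
\tB_0=\tau+\eps,\qquad H_0=h^3,\qquad H_1=hD_1,\qquad H_2=h^3u,\qquad H_3=hD_3 .
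\]
Extend the families $\tB_k$, $C_k$, $H_k$ to all $k\geq0$ by the rule $X_{k+4}=NX_k$. This agrees with the earlier notation by Lemma~\ref{lem:partner}.

In $L[\tau^{-1}]$ we have $H_k=h^{m_k}\Delta^k$, where $m_k=3$ if $4\mid k$ and $m_k=4$ otherwise. For $i\geq4$ we write $\{h^i\Delta^k\}$ for the element $h^{i-m_k}H_k$ of $L$. Let $\Lambda=\bZ_2[B^{\pm1},\tau,h]/(\tau h-2)$.

\begin{proposition}\label{prop:ideal}
The $\Lambda$-span $I$ of the elements $\tB_k$, $\eta\tB_k$, $\eta^2\tB_k$, $C_k$, $H_k$, for $k\geq0$, is an ideal of $L$. It satisfies $I\cap J=0$.
\end{proposition}

\begin{proof}
We first note that $\kappa$ annihilates $\tB_k$, $C_k$, $H_k$, $D_1$ and $D_3$. For $\tB_0$ this follows from $\eps\kappa=\tau\kappa$, and for $C_k$ it is Lemma~\ref{lem:partner}. For $\tB_1,\tB_2,\tB_3,h^3,D_1,D_3$ it follows from rule (A), since the products have degrees $[6,\ell]$ with $\ell=24,40,56,0,16,48$.

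We claim that $\nu,\eps,\nu_1,\eps_1,\nu_2$ also annihilate $\tB_k$, $C_k$ and $H_k$, that $\eta C_k=\eta_1C_k=0$, and that the following hold for $i\in\{1,3\}$ and $j,k\geq0$:
\begin{align*}
\eta_1\tB_k&=\eta\tB_{k+1},& u\tB_k&=h\tB_{k+2},& D_i\tB_k&=h^3\tB_{i+k},\\
\tB_j\tB_k&=\tau\tB_{j+k},& uC_k&=hC_{k+2},& D_iC_k&=h^3C_{i+k},\\
\tB_jC_k&=\tau C_{j+k},& uH_k&=\{h^{m_k+1}\Delta^{k+2}\},& D_iH_k&=\{h^{m_k+3}\Delta^{i+k}\},\\
\tau H_k&=h^{m_k}\tB_k,& \tB_jH_k&=h^{m_k}\tB_{j+k},& C_jH_k&=h^{m_k}C_{j+k},
\end{align*}
\[
C_jC_k=\tau h^2\tB_{j+k}-27\{h^8\Delta^{j+k+1}\}.
\]
Each of these holds up to $\sim$, and $\kappa$ annihilates both sides. By rule (B) it remains to see that no degree $[a,\ell]$ that occurs is terminal. There are no terminal degrees with $a=0,5,6,7$, and no claimed equation has $a=2$. For the remaining values of $a$ we compare $\ell$ modulo $16$:
\[
\begin{array}{c|ccc}
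a&1&3&4\\\hline
\text{claimed equations}&1&1,3,7,9,11&2,8,10,14\\
\text{terminal degrees}&3,7,9&5&6
\end{array}
\]
This proves the claim. In addition, $\eta H_k=\eta_1H_k=0$ because $h$ divides $H_k$, and $\eta^3\tB_k=h^2\nu\tB_k=0$. So $I$ is closed under multiplication by all the generators of $L$.

It remains to show that $I\to L[\tau^{-1}]$ is injective. In stems $1$ and $2$ modulo $8$, the ideal is spanned over $\Lambda/h=\bF_2[B^{\pm1},\tau]$ by the $\eta\tB_k$ and $\eta^2\tB_k$. In stems $4$ modulo $8$, it is spanned over $\Lambda$ by the $C_k$. In each case the images are linearly independent, by Proposition~\ref{prop:pi}(1).

In stems $0$ modulo $8$, the spanning elements $\tB_k$ and $H_k$ map to $\tau\Delta^k$ and $h^{m_k}\Delta^k$. Since $\tau,h^{m_k}$ is a regular sequence in $\Lambda$, the relations among these images are generated by $\tau H_k=h^{m_k}\tB_k$. These relations already hold in $L$.
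\end{proof}

\subsection{The \texorpdfstring{$B$}{B}-periodic ring}

\begin{definition}\label{def:Q}
Let $Q$ be the bigraded commutative $\bF_2[B^{\pm1},N]$-algebra on the twelve generators \eqref{eq:Lgens}, subject to the following relations. As before, powers of $B$ are omitted.
\begin{enumerate}
\item The products in the table below, where a dot imposes no relation.
\[
\begin{array}{c|ccccccccc}
&\tau&h&\eta&\nu&\eta_1&\nu_1&\eps_1&u&\nu_2\\\hline
\tau&\eta^2\kappa&0&\cdot&0&\cdot&\eta\kappa^3&\eta\eta_1\kappa&0&\tau\eta_1\kappa^3\\
h&&\cdot&0&\cdot&0&\eta^2\eta_1&0&\cdot&\cdot\\
\eta&&&\cdot&0&\cdot&\tau\kappa^2&\tau\eta_1&0&\eta\eta_1\kappa^3\\
\nu&&&&h^2\kappa&\eta^2\kappa^3&0&\tau\eta\kappa^3&h\nu_2&hu\kappa\\
\eta_1&&&&&\cdot&\eps_1\kappa^2&\cdot&\nu_1\kappa^5&0\\
\nu_1&&&&&&\kappa^5&\eta_1\kappa^3&\eta_1^3&0\\
\eps_1&&&&&&&\eta_1^2\kappa&\kappa^8&0\\
u&&&&&&&&h^2N+\eta_1^2\kappa^5&h\nu N\\
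\nu_2&&&&&&&&&h^2\kappa N
\end{array}
\]
\item $\eta_1D_1=\tau\eta\kappa^4$ and $\eta D_3=\tau\eta_1\kappa^4$. Every other product of $D_1$ or $D_3$ with one of the twelve generators is zero.
\item $h^3=\tau\eta^2=\tau\eta_1^2=0$, \ $\nu\kappa^2=\nu_2\kappa^2=\eta\kappa^5=0$, and
\[
\eta^3=h^2\nu,\qquad \eta\eta_1^2=h^2\nu_2,\qquad \tau\eta\eta_1=h\kappa^3,\qquad \eta_1^2\eps_1=u\kappa^3,\qquad h^2u\kappa=\tau\kappa^5 .
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:Q}
Sending each generator to the element of the same name defines an isomorphism $Q\cong L/I$, under which $\eps$ corresponds to $\tau B$. The monomials in Table~\ref{tab:Qbasis} form a basis over $\bF_2[B^{\pm1},N]$.
\end{theorem}

\begin{proof}
\emph{Step 1: the relations hold in $L/I$.} Rule (A) gives $2=\tau h=h\tB_0$ and $\tau u=h\tB_2$. For $i,j\in\{1,3\}$, rule (B) gives
\[
\tau D_i=h^3\tB_i,\qquad uD_i=H_{i+2},\qquad D_iD_j=\{h^6\Delta^{i+j}\}.
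\]
So all of these products lie in $I$, as do $h^3$ and $hD_i$. In particular $L/I$ is an $\bF_2$-algebra in which $\eps=\tau$.

Among the other relations, those of critical degree are the ones with left-hand side
\[
\tau^2,\quad \tau\nu_1,\quad \tau\eps_1,\quad \tau\nu_2,\quad \eta\nu_1,\quad \eta\nu_2,\quad \nu\eta_1,\quad \nu\eps_1,\quad h^2u\kappa,\quad \eta_1D_1,\quad \eta D_3 .
\]
They follow from Lemmas~\ref{lem:lift}, \ref{lem:two} and~\ref{lem:toda} on putting $\eps=\tau$ and $\kb=\kappa^2$. For $h^2u\kappa$ we also use $\nu\nu_2=hu\kappa$, which holds by rule (A).

In the four relations for $\eta\eps_1$, $\tau\eta^2$, $\tau\eta_1^2$ and $\tau\eta\eta_1$, replace $\tau$ by $\eps$. After this change every remaining relation holds in $L$ up to $\sim$, and hence exactly by rule (A). The longest of the checks in $w_1^{-1}E$ are
\begin{align*}
\rho(\nu_1u)&=\alpha^4\beta g+h_0\alpha\beta w_2=\beta g^3+h_1^2\gamma w_2=\gamma^3,\\
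\rho(u^2)&=\alpha^6g^2+h_0^2w_2^2=\alpha^2g^4+h_0^2w_2^2=\gamma^2d_0^5+h_0^2w_2^2,\\
\rho(\eta_1^2\eps_1)&=\alpha\beta^2g^2+h_1^2\delta w_2=\alpha^3d_0g^2+h_0d_0gw_2=\rho(u)\,d_0^3 .
\end{align*}
We obtain a ring map $Q\to L/I$. It is surjective by \eqref{eq:Lgens}.

\emph{Step 2: the monomials span $Q$.} The defining relations imply
\begin{gather*}
\eta_1^4=\eta_1\nu_1u=\eps_1u\kappa^2=\kappa^{10},\qquad \tau\kappa^7=\eta\nu_1\kappa^5=0,\qquad h\kappa^8=\tau\eta\eta_1\kappa^5=0,\\
\tau\eta_1\kappa^5=\tau\nu_2\kappa^2=0,\qquad h^2\kappa^3=\nu^2\kappa^2=0,\qquad hu\kappa^3=\nu\nu_2\kappa^2=0 .
\end{gather*}
Read these six relations and the defining ones as rules that replace the leftmost expression by the rightmost. Give weight $0$ to $h,\kappa,B,N$, weight $1$ to $\eta,\nu$, weight $2$ to $\tau,\eta_1$, weight $4$ to $\eps_1,u,\nu_2,D_1,D_3$, and weight $5$ to $\nu_1$. Each rule replaces a monomial by zero or by monomials of smaller weight. So $Q$ is spanned by the monomials to which no rule applies.

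Up to powers of $\kappa$, the monomials that survive (1) and (2) are
\[
h^i,\quad h^i\nu,\quad h^iu,\quad h^i\nu_2,\quad \eta^i\eta_1^j,\quad \tau\eta^i\eta_1^j,\quad \eta_1^j\eps_1,\quad \nu_1,\quad D_1,\quad D_3 .
\]
The remaining rules leave exactly the monomials of Table~\ref{tab:Qbasis}.

\emph{Step 3: the monomials are independent in $L/I$.} Let $S$ be the following set of $38$ of them: those containing $\tau$; the $h\kappa^j$ and $\eta\kappa^j$ with $j\geq3$; and the $x\kappa^j$ with $j\geq1$ and $x\in\{\eta^2,\eta\eta_1,\eta^2\eta_1,h^2\nu,h^2\nu_2\}$.

Modulo $I$, the members of $S$ are the $34$ elements of Table~\ref{tab:K} (see its last column) together with $\eps$, $\eps\eta$, $\eps\eta_1$, $\eps\eta\eta_1$. The last four have independent images $c_0$, $h_1c_0$, $h_1\delta$, $h_0d_0^3$ under $\rho$. With Lemma~\ref{lem:K}, this shows that these $38$ elements of $J$ are independent. As $I\cap J=0$, the set $S$ is independent in $L/I$.

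Since $S\subset I+\tau L$, it now suffices to show that the other monomials are independent over $\bF_2[w_1^{\pm1},w_2^2]$ in $w_1^{-1}E/\rho(I)$. The subspace $\rho(I)$ is spanned by the classes $h_0^3w_2^{2j}$ and the products of $w_2^j$ with
\[
c_0,\ \ h_1c_0,\ \ \delta,\ \ h_1\delta,\ \ h_0\alpha d_0^2,\ \ h_0^2\alpha d_0^2,\ \ h_0d_0^3,\ \ h_0^{4+i},\ \ h_0^{3+i}\alpha,\ \ h_0^{2+i}\alpha^2,\ \ h_0^{1+i}\alpha^3,
\]
for $i,j\geq0$. These are $d_0$-power torsion members of the basis in Table~\ref{tab:Ebasis}.

Modulo $d_0$-power torsion, the eight elements in the first row of Table~\ref{tab:Qbasis} map to
\[
1,\quad \gamma,\quad \alpha^2d_0^3,\quad \beta d_0^6,\quad \alpha\beta,\quad \alpha d_0^2,\quad e_0d_0^4,\quad \alpha^3d_0^2 .
\]
These lie in eight different free summands, so their $d_0$-power multiples are independent modulo $d_0$-power torsion. The $28$ monomials that remain map to
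\begin{gather*}
h_0d_0^j,\quad h_0^2d_0^j,\quad h_1d_0^j,\quad h_0^2d_0^jw_2\qquad(0\leq j\leq2),\\
h_2d_0^j,\quad h_0h_2d_0^j,\quad h_2d_0^jw_2,\quad h_0h_2d_0^jw_2\qquad(0\leq j\leq1),\\
h_1^2,\quad h_1^3,\quad h_1\gamma,\quad h_1^2\gamma,\quad h_0\alpha^2,\quad h_0^3w_2,\quad h_1^3w_2,\quad h_0\alpha^2w_2 .
\end{gather*}
Their multiples by powers of $w_2^2$ are distinct $d_0$-power torsion basis elements, and none of them is among those spanning $\rho(I)$. This proves independence, and hence the theorem.
\end{proof}

\subsection{The \texorpdfstring{$\kb$}{kappabar}-periodic ring}

Detecting relations after multiplication by powers of $\kb$ is a method of \cite{IKLRZ23}. Here the periodic ring is small enough to compute outright.

\begin{theorem}\label{thm:G}
The element $\eta_1$ is invertible in $G=R[\kb^{-1}]$. With $\omega=\eta_1/\kb$, $v=\nu_1/\eta_1$ and $y=\nu_5/\eta_1$, we have $\kb=\omega^4$ and
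\[
G=\bF_2[\tau,\omega^{\pm1},v,y,M]/(\tau^2,\ \tau v,\ \tau y,\ y^2+v^2M).
\]
\end{theorem}

\begin{proof}
In $g^{-1}E$ put $\omega=\gamma/g$. Proposition~\ref{prop:E} shows that $h_0,h_1,h_2,c_0,\delta$ vanish there and that $\beta=\omega^3$, $g=\omega^4$, $\gamma=\omega^5$. With $v=\alpha\beta/\gamma$ it also gives $\alpha=v\omega^2$, $e_0=v\omega^3$, $d_0=v^2\omega^2$ and $w_1=v^4$. Since $w_1,w_2,d_0$ are algebraically independent,
\[
g^{-1}E=\bF_2[v,\omega^{\pm1},w_2].
\]
This is the familiar form of the wedge of Mahowald and Tangora \cite{MT68}.

The classes $v$ and $\omega$ are permanent cycles, $d_2w_2=v\omega^9$, and $d_3(w_2^2)=\omega^{19}$. Hence
\[
g^{-1}\fb_2=v\,\bF_2[v,\omega^{\pm1},w_2^2],\qquad g^{-1}Z=g^{-1}\fb_3=g^{-1}\fb_2\oplus\bF_2[\omega^{\pm1},w_2^4].
\]
Since $\kb^6\in T$, we have $G=T[\kb^{-1}]$. Lemma~\ref{lem:T} gives $\tau^2=0$. So $\eta_1$, which is a unit modulo $\tau$, is a unit. The same lemma gives $\tau v=\tau y=0$ and shows that $\tau G$ has basis $\tau\omega^iM^j$.

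Thus $\tau G$ is concentrated in bidegrees with $5s-n\equiv-5\pmod{32}$. The elements $h$, $\kb-\omega^4$ and $y^2-v^2M$ lie in $\tau G$ and have $5s-n=5$, $0$ and $-26$. So they vanish, and so does $2=\tau h$. The presented ring therefore maps to $G$. This map is bijective both modulo $\tau$ and on the multiples of $\tau$.
\end{proof}

\begin{lemma}\label{lem:W}
After possibly adding $\tau\kb^6$ to $D_5$, every generator other than $\kb$, $\eta_1$, $M$ maps to zero in $W=G/(v,y)$.
\end{lemma}

\begin{proof}
The ring $W$ is concentrated in bidegrees with $5s-n\equiv0,-5\pmod{32}$. By Table~\ref{tab:gens}, the only other generators in such bidegrees are $\tB_3$ and $D_5$.

The image of $D_5$ is $0$ or $\tau\omega^{24}$, and the correction removes the latter. It changes neither the classical image of $D_5$ nor its image in $L$, since $\tau\kb^6\in K$ has the non-critical degree $[0,74]$.

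The product $\kb\tB_3$ vanishes classically and in $E$, so it lies in $K_{100,19}$. This group is zero by Lemma~\ref{lem:T} and Proposition~\ref{prop:diff}, because the degree $[4,62]$ is not critical and $g^5$ is not a boundary.
\end{proof}

\section{Synthetic Multiplicative Structure}\label{sec:mult}

\begin{theorem}\label{thm:main}
Choose the generators of $R$ as in Section~\ref{sec:input} and Lemmas~\ref{lem:partner} and~\ref{lem:W}. Then the homomorphism
\[
R\longrightarrow\pi_*\tmf[\tau^{\pm1}]\times Q\times W
\]
is injective. Its second component is given by the last column of Table~\ref{tab:gens}. Its third component sends $\kb,\eta_1,M$ to $\omega^4,\omega^5,M$ and all other generators to zero. None of the three factors can be omitted.
\end{theorem}

\begin{proof}
The values on generators are given by Lemma~\ref{lem:partner}, Theorem~\ref{thm:Q}, Theorem~\ref{thm:G} and Lemma~\ref{lem:W}.

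Let $x$ be a homogeneous element of the kernel. Then $x\in T$, and its image in $L$ lies in $I\cap J=0$. So $x$ is $B$-power torsion. As $E$ has no $w_1$-torsion, $\rho(x)=0$, and $x=\tau x'$ with $x'\in T$.

By Lemma~\ref{lem:T}, the class of $\rho(x')$ in $\fb_4/\fb_2$ is $w_1$-power torsion. Suppose that it is non-zero. By Proposition~\ref{prop:diff}(2) it is represented by some $\gamma^ig^jw_2^{4k}$. Then $x$ maps to $\tau\omega^{5i+4j}M^k\neq0$ in $W$, a contradiction. Hence $x\in\tau^2T\cong\fb_4/\fb_3$. This module has no $B$-torsion, so $x=0$.

Finally, $\tau\nu$ is non-zero only in the first factor, $\eps^2$ only in the second, and $\tau\kb^6$ only in the third.
\end{proof}

The corrections to $C_1$, $C_5$ and $D_5$ vanish classically. Those to $C_2$ and $C_6$ do not: they have classical images $z_2=\eps_1\kb B$ and $z_6=\eps_5\kb B$. The next lemma shows that this has no effect on the description of $R$. The classical images of our generators satisfy the same relations as the generators in Proposition~\ref{prop:pi}.

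\begin{lemma}
For $k=2,6$ there is a ring automorphism of $\pi_*\tmf$ that sends $C_k$ to $C_k+z_k$ and fixes the other generators.
\end{lemma}

\begin{proof}
The class $z_k$ is $B$-power torsion and has $6s-n\geq30$. Let $x$ be $2$ or a classical generator other than $M$. Then $x$ has $6s-n>0$, and its stem is not $90$ or $186$. So $xz_k=0$ by Proposition~\ref{prop:pi}(4).

The image of $\pi_*\tmf$ in $\pi_*\tmf[B^{-1}]$ lies in the subalgebra generated by $B,\Delta,\eta,C$. Modulo $(2,B,\eta)$ this subalgebra is $\bF_2[\Delta,C]/(C^2)$. There $M$ maps to $\Delta^8$, each $C_j$ maps to $C\Delta^j$, and the other generators map to zero. Hence there is a ring map
\[
\lambda_0+\lambda_1t\colon\ \pi_*\tmf\longrightarrow\bF_2[M][t]/(t^2)
\]
that sends $M$ to $M$, $C_k$ to $t$, and the other generators to zero. By the first paragraph, $fz_k=\lambda_0(f)z_k$ for all $f$. So $f\mapsto f+\lambda_1(f)z_k$ is multiplicative, and it is its own inverse.
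\end{proof}

\subsection{Products hidden from both classical rings}

\begin{theorem}\label{thm:nine}
The products of two of the $45$ generators that are non-zero elements of $K$ are exactly the following:
\begin{gather*}
\eps^2=\tau\eps B,\qquad \eps\eps_4=\tau\eps_4B,\qquad \eps_4^2=\tau\eps BM,\\
\eta_1D_1=\tau^2\nu_1\kappa B,\qquad \eta_1D_5=\tau^2\nu_5\kappa B,\\
\eta D_3=\tau\eta_1\kb^2B,\qquad \eta D_7=\eta_4D_3=\tau\eta_1\kb^2B_4,\qquad \eta_4D_7=\tau\eta_1\kb^2BM .
\end{gather*}
\end{theorem}

\begin{proof}
Classically, all the displayed terms are $B$-power torsion in stems congruent to $16$, $49$ or $73$ modulo $96$, so they vanish. They also vanish in $E$ and in $W$. In $Q$ the two sides of each equation agree, and up to powers of $B$ and $N$ they equal the basis element $\eta^2\kappa$, $\tau\eta\kappa^4$ or $\tau\eta_1\kappa^4$. By Theorem~\ref{thm:main}, the equations hold and give non-zero elements of $K$.

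Conversely, suppose that a product of two generators is a non-zero element of $K$. Products of $\kb,\eta_1,M$ are non-zero in $E$, so our product vanishes in $W$. It is therefore non-zero in $Q$, and its degree is critical. No factor is a $\tB_k$ or a $C_k$, since these vanish in $Q$. No factor is $B$, $B_4$ or $M$, since these act injectively on $E$.

Adding the degrees in Table~\ref{tab:gens}, we find the following possibilities, up to replacing factors by their partners:
\begin{gather*}
hD_2,\quad D_1^2,\quad D_3^2;\\
\eps\kappa,\quad \eps\kb,\quad \eta\nu_1,\quad \nu\eta_1,\quad \eps\nu_1,\quad \nu\eps_1,\quad \eps\eps_1,\quad \eta\nu_2,\quad \eps\nu_2;\\
\eps^2,\quad \eta_1D_1,\quad \eta D_3 .
\end{gather*}
The products in the first row are non-zero in $E$. Those in the second row lie in stems $22$, $28$, $35$, $40$, $52$ and $59$. The targets in Table~\ref{tab:diff} that make their degrees critical lie in the higher stems $30$, $36$, $43$, $48$, $68$ and $67$. By Proposition~\ref{prop:diff}(1), $K$ maps to zero in $L$ in the bidegrees of these products, and also after adding multiples of $(96,16)$. Only the third row remains, and it gives the nine products listed.
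\end{proof}

\begin{example}
The products $\eta_1^2D_1$ and $\eta^2D_3$ vanish classically and in $W$. Both map to $\tau\eta\eta_1\kappa^4=h\kappa^7$ in $Q$. Hence $\eta_1^2D_1=\eta^2D_3\neq0$ in $R_{74,17}$.

On the other hand, the generators $\tB_k$ and $C_k$ vanish in both $Q$ and $W$. So a homogeneous equation between elements of the ideal that they generate holds in $R$ as soon as it holds classically.
\end{example}

\begin{remark}\label{rem:compare}
Our proofs use the generators found in \cite{Mar22} but do not assume the hidden extensions computed there. Two statements of that paper need amending.

First, \cite[Sec.~4.4]{Mar22} states that $D_3$ and $D_7$ support no hidden $\eta$-extension. For the lifts of $h_0\alpha^2w_2$ and $h_0\alpha^2w_2^3$, Theorem~\ref{thm:nine} shows that they do. The bracket $\langle\nu,\kb,hD_2\rangle$ used there is not defined synthetically, because $hD_2\kb$ maps to $h^2u\kappa^2=\tau\kappa^6\neq0$ in $Q$. The vanishing is correct for $D_3+\eps_1\kb^2$ and $D_7+\eps_5\kb^2$, which have the same classical images as $D_3$ and $D_7$ but different images in $E$.

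Second, the hidden $\nu$-extension from $TB_6\kb$ to $\tau\eta_1^7$ in \cite[Sec.~4.5]{Mar22} does not occur. In $W$ we have $\nu=0$, whereas $\tau\eta_1^7\neq0$.
\end{remark}

\appendix

\section{Tables}\label{app}

In Table~\ref{tab:gens}, the \emph{partner} of a generator $x$ is another generator, whose bidegree is that of $x$ plus $(96,16)$. Its entries in the last three columns are those of $x$ multiplied by $w_2^2$, $\Delta^4$ and $N$ respectively. In Tables~\ref{tab:K} and~\ref{tab:Qbasis}, powers of $B$ are omitted.

\begin{table}[ht]
\caption{The $45$ generators of $R$}\label{tab:gens}
$\begin{array}{lllllll}
\hline
x&\text{partner}&(n,s)&\text{degree}&\rho(x)&\text{in }\pi_*\tmf[B^{-1}]&\text{in }Q\\\hline
h&D_4&(0,1)&[0,-2]&h_0&2&h\\
\eta&\eta_4&(1,1)&[1,-1]&h_1&\eta&\eta\\
\nu&\nu_4&(3,1)&[3,1]&h_2&0&\nu\\
\eps&\eps_4&(8,3)&[0,2]&c_0&0&\tau B\\
B&B_4&(8,4)&[0,0]&w_1&B&B\\
C_0&C_4&(12,6)&[4,0]&h_0^3\alpha&C&0\\
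\kappa&\kappa_4&(14,4)&[6,6]&d_0&0&\kappa\\
D_1&D_5&(24,7)&[0,10]&h_0\alpha^2&8\Delta&D_1\\
\nu_1&\nu_5&(27,6)&[3,15]&\alpha\beta&0&\nu_1\\
\eps_1&\eps_5&(32,7)&[0,18]&\delta'&0&\eps_1\\
\tB_1&\tB_5&(32,7)&[0,18]&\delta&B\Delta&0\\
C_1&C_5&(36,10)&[4,16]&h_0\alpha^3&C\Delta&0\\
D_2&D_6&(48,10)&[0,28]&h_0^2w_2&4\Delta^2&hu\\
\nu_2&\nu_6&(51,9)&[3,33]&h_2w_2&0&\nu_2\\
\tB_2&\tB_6&(56,11)&[0,34]&c_0w_2&B\Delta^2&0\\
TB_2&TB_6&(56,13)&[0,30]&\alpha^3g+h_0w_1w_2&2B\Delta^2&uB\\
C_2&C_6&(60,14)&[4,32]&h_0^3\alpha w_2&C\Delta^2&0\\
x_{62}&x_{158}&(62,13)&[6,36]&e_0\gamma g+h_0d_0w_2&0&u\kappa\\
D_3&D_7&(72,15)&[0,42]&h_0\alpha^2w_2&8\Delta^3&D_3\\
\tB_3&\tB_7&(80,15)&[0,50]&\delta w_2&B\Delta^3&0\\
C_3&C_7&(84,18)&[4,48]&h_0\alpha^3w_2&C\Delta^3&0\\\hline
\kb&&(20,4)&[4,12]&g&0&\kappa^2B^{-1}\\
\eta_1&&(25,5)&[1,15]&\gamma&\eta\Delta&\eta_1\\
M&&(192,32)&[0,128]&w_2^4&\Delta^8&N^2\\\hline
\end{array}$
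\end{table}

\begin{table}[ht]
\caption{The classes $xd_0^j$ with $0\leq j<m$ form a basis of $w_1^{-1}E$ over $\bF_2[w_1^{\pm1},w_2]$. Here $i\geq0$.}\label{tab:Ebasis}
$\begin{array}{cl}
\hline
m&x\\\hline
\infty&1,\ \alpha,\ \beta,\ e_0,\ \alpha^2,\ \gamma,\ \alpha\beta,\ \alpha^3\\
4&h_0\\
3&h_0^2,\ h_1,\ h_0\alpha,\ h_0^2\alpha\\
2&h_2,\ h_0h_2,\ h_0\beta\\
1&h_1^2,\ h_1^3,\ c_0,\ h_1c_0,\ h_1\gamma,\ h_1^2\gamma,\ \delta,\ h_1\delta,\ h_0^{3+i},\ h_0^{3+i}\alpha,\ h_0^{1+i}\alpha^2,\ h_0^{1+i}\alpha^3\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Classical $d_3$- and $d_4$-differentials, with the bidegrees of their targets}\label{tab:diff}
$\begin{array}{lll|lll}
\hline
x&d_3(x)&(n,s)&x&d_4(x)&(n,s)\\\hline
e_0&c_0w_1&(16,7)&d_0e_0&d_0w_1^2&(30,12)\\
h_1e_0&h_1c_0w_1&(17,8)&e_0g&gw_1^2&(36,12)\\
\alpha^2&h_1d_0w_1&(23,9)&\alpha^2g&\alpha\beta w_1^2&(43,14)\\
\beta^2&h_1gw_1&(29,9)&h_0w_2&d_0\gamma w_1&(47,13)\\
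e_0\gamma&h_1\delta w_1&(41,12)&\alpha e_0g&\delta'w_1^2&(48,15)\\
h_1w_2&g^2w_1&(48,12)&\beta^2g&\alpha\beta d_0w_1&(49,14)\\
h_1d_0w_2&d_0g^2w_1&(62,16)&d_0e_0g&d_0gw_1^2&(50,16)\\
h_1e_0w_2&\gamma\delta'w_1&(65,16)&\beta g^2&\delta'd_0w_1&(54,15)\\
h_1gw_2&g^3w_1&(68,16)&e_0\gamma g&\gamma gw_1^2&(61,17)\\
h_1\gamma w_2&\gamma g^2w_1&(73,17)&h_0gw_2&d_0\gamma gw_1&(67,17)\\
&&&\alpha e_0g^2&\delta'gw_1^2&(68,19)\\
&&&\beta g^3&\delta'd_0gw_1&(74,19)\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{A basis of $\tau J=K[B^{-1}]$ over $\bF_2[B^{\pm1},N]$. The last column gives the first element of the row modulo $I$.}\label{tab:K}
$\begin{array}{lll}
\hline
\text{elements}&\text{degrees}&\text{in }Q\\\hline
\tau\eps,\ \tau^2\kappa,\ \tau^2\kappa^2,\ \tau^2\kappa^3&[0,4],\ [6,10],\ [4,16],\ [2,22]&\eta^2\kappa\\
\tau\kappa,\ \dots,\ \tau\kappa^6&[6,8],\ [4,14],\ [2,20],\ [0,26],\ [6,32],\ [4,38]&\tau\kappa\\
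\tau\eta\kappa,\ \tau\eta\kappa^2,\ \tau^2\nu_1,\ \tau^2\nu_1\kappa&[7,7],\ [5,13],\ [3,19],\ [1,25]&\tau\eta\kappa\\
\tau\nu_1,\ \tau\nu_1\kappa&[3,17],\ [1,23]&\eta\kappa^3\\
\tau\eps\eta_1,\ \tau^2\eta_1\kappa,\ \tau^2\eta_1\kappa^2,\ \tau^2\eta_1\kappa^3&[1,19],\ [7,25],\ [5,31],\ [3,37]&\eta^2\eta_1\kappa\\
\tau\eta_1\kappa,\ \dots,\ \tau\eta_1\kappa^4&[7,23],\ [5,29],\ [3,35],\ [1,41]&\tau\eta_1\kappa\\
\tau\eps_1,\ \dots,\ \tau\eps_1\kappa^3&[0,20],\ [6,26],\ [4,32],\ [2,38]&\eta\eta_1\kappa\\
\tau^2\eps_1,\ \dots,\ \tau^2\eps_1\kappa^3&[0,22],\ [6,28],\ [4,34],\ [2,40]&h\kappa^4\\
\tau\eta\eps&[1,3]&h^2\nu\kappa\\
\tau\eta_1\eps_1&[1,35]&h^2\nu_2\kappa\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The monomials $x\kappa^j$ with $0\leq j<m$ form a basis of $Q$ over $\bF_2[B^{\pm1},N]$.}\label{tab:Qbasis}
$\begin{array}{cl}
\hline
m&x\\\hline
\infty&1,\ \eta_1,\ \eta_1^2,\ \eta_1^3,\ \nu_1,\ \eps_1,\ \eta_1\eps_1,\ u\\
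8&h\\
7&\tau\\
5&\eta,\ \eta^2,\ \tau\eta,\ \tau\eta_1,\ \eta\eta_1,\ \eta^2\eta_1\\
3&h^2,\ hu\\
2&\nu,\ h\nu,\ h^2\nu,\ \nu_2,\ h\nu_2,\ h^2\nu_2\\
1&h^2u,\ D_1,\ D_3\\\hline
\end{array}$
\end{table}

\FloatBarrier

\end{document}
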